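# Orbit Closures of the Braid Group Action on Fuji–Suzuki–Tsuda Monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Zariski closure of every infinite braid group orbit on the monodromy manifold of the Fuji–Suzuki–Tsuda system, in arbitrary rank and for all values of the parameters. Up to two elementary operations, such a closure is the whole manifold, its self-dual locus, or a union of two-dimensional tori of Picard type. We also describe the Euclidean closures of bounded infinite orbits and all ergodic invariant probability measures.

*Key words:* isomonodromic deformations; Painlevé equations; character varieties; braid group dynamics

*Mathematics Subject Classification:* 33E17; 34M55; 34M56; 14M35

## 1 Introduction

This paper concerns the analytic continuation of solutions of the rank $N$ Fuji–Suzuki–Tsuda system FST$_N$ [10, 21]. The system has order $2N-2$ and becomes Painlevé VI (PVI) for $N=2$. It governs isomonodromic deformations of Fuchsian systems with poles $0,t,1,\infty$ whose monodromies around $t$ and $1$ are pseudo-reflections. The Riemann–Hilbert correspondence turns continuation in $t$ into an algebraic action of the pure braid group on monodromy data. The closure of an orbit measures how special the corresponding solution is.

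For PVI this action is well understood. Lisovyy and Tykhyy [18] listed the finite orbits. Cantat and Loray [8] proved that there are no invariant curves, so that infinite orbits are Zariski dense, and they described the closures of bounded orbits. Invariant and stationary measures were classified in [7]. Gavrylenko, Iorgov and Lisovyy [11] began the study of the action for general $N$. They computed it in local coordinates at generic monodromy, and observed that these coordinates are poorly suited to classification.

We classify all invariant subvarieties of positive dimension, for every $N$ and with no assumption on the parameters. Two elementary operations carry orbits of lower rank into higher rank: multiplication by a common factor, and direct image under a cyclic cover. Once they are undone, the Zariski closure of an infinite orbit is one of the following (Theorem 3.2):

- *The whole monodromy manifold*, of dimension $2N-2$.
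- *The self-dual locus*, which contains the orthogonal and symplectic monodromies.
- *A union of Picard tori*. These are surfaces of quasi-permutation monodromies attached to covers of genus one.

Thus there are only finitely many such subvarieties for given parameters. Away from explicit resonances, every orbit is finite or Zariski dense.

The classification leads to rigidity in the Euclidean topology (Section 6). The closure of a bounded infinite orbit is one of finitely many compact semi-algebraic sets. Every ergodic invariant probability measure is either the symplectic volume of one of these sets or the uniform measure on a finite orbit.

Results of this kind are known in rank 2 for surfaces with more punctures or handles [2, 3, 13, 20]. Finite orbits have been studied in rank 2 in [5, 17], and fixed points in rank 3 in [4]. We know of no earlier classification of orbit closures on the four-punctured sphere beyond rank 2.

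The idea of replacing a Dehn twist by the torus it generates goes back to Goldman [12], and the use of two transverse fibrations in Section 6 follows [3, 6, 7]. The difficulty in higher rank is that a twist may generate any subtorus of an $(N-1)$-dimensional torus. A dimension count in Section 4 forces the eigenvalues along the twisting curve to fill a coset of this same subtorus. Degenerations along the subtorus then determine its weights (Section 5).

We do not list the finite orbits, so that part of the program of [11] is not settled here.

## 2 Semi-degenerate monodromy and polynomial matrices

This section introduces coordinates in which each of the two generators of the braid action is linear on the fibres of a projection.

Let $N\ge2$. Consider matrices in $\mathrm{GL}(N,\mathbb C)$ with
$$M_0M_tM_1M_\infty=1,\qquad M_t=1+uv,\qquad M_1=1+\bar u\bar v,$$
where $u,\bar u$ are columns and $v,\bar v$ are rows. Fix $\det M_t$ and the characteristic polynomials of $M_0$ and $M_\infty$. Let $\mathcal M$ be the reduced affine quotient of the space of such triples $(M_0,M_t,M_1)$ by conjugation. The pure braid group acts through the group $\Lambda$ generated by two Dehn twists:

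- $D$ conjugates $M_1$ by $M_0M_t$;
- $D'$ conjugates $M_t$ by $M_1M_0$.

These are the elements $\mathsf z\circ\mathsf x$ and $\mathsf y\circ\mathsf z$ of [11, Section 3]. We have $D'=\rho D\rho$, where
$$\rho\colon\ (M_0,M_t,M_1)\mapsto(M_0,M_1,M_0M_tM_0^{-1})$$
is an involution on conjugacy classes that exchanges $\det M_t$ and $\det M_1$.

Define the polynomials
$$P=\det(z-M_0M_t),\qquad R=\det(z-M_0M_1),$$
$$b=v\operatorname{adj}(z-M_0)\bar u,\qquad c=\bar v\operatorname{adj}(z-M_0)M_0u.$$
The polynomial $Q=\det(z-M_0)\det(z-M_\infty^{-1})$ and the number $p=P(0)$ depend only on the parameters. Let $X$ be the variety of all $(P,R,b\otimes c)$ such that $P,R$ are monic of degree $N$, $P(0)=p$, $\deg b,\deg c<N$, and
$$PR-zbc=Q.\tag{2.1}$$
We write its points as $(P,R,b,c)$, with $(b,c)$ understood up to the scaling $(\lambda b,\lambda^{-1}c)$.

**Lemma 2.1.** *These formulas identify $\mathcal M$ with $X$. We have $\rho(P,R,b,c)=(R,P,c,b)$. The twist $D$ preserves $P$ and acts by*
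$$b\mapsto zb\bmod P,\qquad c\mapsto z^{-1}c\bmod P,\tag{2.2}$$
*the new $R$ being determined by (2.1).*

*Proof.* Put $P_0=\det(z-M_0)$ and
$$U=(u,\bar u),\qquad V=\begin{pmatrix}v\\ \bar v\end{pmatrix},\qquad \Gamma=\begin{pmatrix}1&v\bar u\\0&1\end{pmatrix}.$$
Then $M_tM_1=1+U\Gamma V$ and
$$\Gamma^{-1}-V(z-M_0)^{-1}M_0U=\frac1{P_0}\begin{pmatrix}P&-zb\\-c&R\end{pmatrix}.\tag{2.3}$$
The determinant of the left side is $\det(z-M_0M_tM_1)/P_0$, which gives (2.1).

The trace of a word in $M_0$, $uv$, $\bar u\bar v$ is a parameter or a product of entries of the matrices $VM_0^jU$, with equally many entries from the two off-diagonal positions. By (2.3) it is a polynomial in $(P,R,b\otimes c)$. Traces generate the coordinate ring of $\mathcal M$, so $\mathcal M\to X$ is a closed embedding.

For surjectivity we use the realization theorem [14, Chapter 6]. A rational matrix finite at infinity is a constant plus $V(z-M)^{-1}U'$, where $\det(z-M)$ is the least common denominator of all its minors. For the right side of (2.3) this denominator divides $P_0$. Adding a diagonal block to $M$ gives $M_0$, and we put $U=M_0^{-1}U'$. The upper right entry vanishes at $z=0$, which identifies the constant term with $\Gamma^{-1}$.

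The formula for $\rho$ is immediate. Finally, let $W=M_0M_t$. In the definitions of $b$ and $c$ one may replace $\operatorname{adj}(z-M_0)$ by $\operatorname{adj}(z-W)$, because $W-M_0=M_0uv$. The twist sends $(\bar u,\bar v)$ to $(W\bar u,\bar vW^{-1})$, and $W\operatorname{adj}(z-W)\equiv z\operatorname{adj}(z-W)$ modulo $P$. This proves (2.2). ∎

The map $\pi=(P,R)$ is finite on $X$, since a polynomial has finitely many factorizations and the norms of $b\otimes c$ and $bc$ are comparable. In particular only finitely many points have $bc=0$. Rescaling $z$, that is, multiplying $M_0$ by a scalar, commutes with the action.

**Remark 2.2.** Matrices of the form (2.3) are familiar from multiplicative slices and Coulomb branches [1, 9]. The dynamics depends on the spectra of $M_0$ and $M_\infty$ only through $Q$, a symmetry of the same nature as middle convolution [15].

## 3 Invariant subvarieties

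We begin with two operations that raise the rank.

- *Common factors.* Multiplying $P,R,b,c$ by a monic polynomial $G$ with $G(0)\neq0$ replaces $Q$ by $G^2Q$ and commutes with $D$ and $\rho$.
- *Inflation.* For $0\le j<k$, send $y=(P,R,b,c)$ to
$$I_j(y)=\big(P(z^k),\ R(z^k),\ z^jb(z^k),\ z^{k-1-j}c(z^k)\big).$$
This describes direct images under the cyclic cover of degree $k$ branched at $0$ and $\infty$. By (2.2), $DI_j(y)=I_{j+1}(y)$ for $j<k-1$, and $DI_{k-1}(y)=I_0(Dy)$. Also $\rho I_j=I_{k-1-j}\rho$. Hence the orbit of $I_j(y)$ is the union of the $k$ inflations of the orbit of $y$.

Call a point *primitive* if $bc\ne0$, its four polynomials have no common root, and it is not an inflation with $k\ge2$. This is an open condition, invariant under $D$ and $\rho$. Every point with $bc\neq0$ arises from a primitive one by the two operations, so it suffices to study primitive points. In rank 1 the variety $X$ is a point.

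There are two further families of invariant subvarieties.

*The self-dual locus.* Suppose that $z^{2N}Q(1/z)=Q$ and $p=\varepsilon=\pm1$. Let $\Sigma\subset X$ be defined by
$$z^NP(1/z)=\varepsilon P,\qquad z^NR(1/z)=\varepsilon R,\qquad c\ \text{ proportional to }\ z^{N-1}b(1/z).$$
It is invariant by (2.2). It contains the triples with $M_t,M_1\neq1$ that preserve a non-degenerate symmetric or skew form.

On $\Sigma$ both $P$ and $R$ are divisible by $F_0$. Here $F_0=z+\varepsilon$ for odd $N$, while for even $N$ we have $F_0=1$ if $\varepsilon=1$ and $F_0=z^2-1$ if $\varepsilon=-1$. A common root of $F_0$ and $Q$ would be a common root of $P,R,b,c$. We therefore assume that $F_0$ is prime to $Q$, and that $N>\deg F_0$.

*Picard tori.* Suppose that $Q=(z^N-p)^2$. Fix integers $i_1,j_1,i_2,j_2\ge0$ with sum $N-2$. For numbers satisfying $B_1B_2C_1C_2=p$, put
$$P_l=z^{i_l+j_l+1}+B_lC_l,\qquad R_1=z^{j_1+i_2+1}+B_2C_1,\qquad R_2=z^{j_2+i_1+1}+B_1C_2.$$
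Set $P=P_1P_2$, $R=R_1R_2$ and
$$\begin{aligned}b&=B_1z^{j_1}P_2+B_2z^{j_2}P_1=B_2z^{j_1}R_2+B_1z^{j_2}R_1,\\ c&=C_1z^{i_1}P_2+C_2z^{i_2}P_1=C_1z^{i_2}R_2+C_2z^{i_1}R_1.\end{aligned}\tag{3.1}$$
Direct expansion gives (2.1). These points form a closed irreducible surface, which we call a Picard torus. The two expressions in (3.1) show that $D$ and $\rho$ permute these finitely many surfaces. They correspond to monomial triples in which $M_0,M_\infty$ are $N$-cycles and $M_t,M_1$ are transpositions, a case of the monodromy treated in [16].

**Lemma 3.1.** *The variety $X$ is irreducible of dimension $2N-2$. The locus $\Sigma$ has pure dimension $N-\deg F_0$, and $\Lambda$ permutes its components transitively.*

*Proof.* The quadruples $(P,R,b,c)$ satisfy $2N-1$ equations in $4N-2$ unknowns. Each component has dimension at least $2N-1$, so it is not contained in the $N$-dimensional locus $bc=0$. Since $\pi$ is finite, each component of $X$ has dimension $2N-2$ and dominates the space of $P$. If $P$ has simple roots $z_l$ and is prime to $Q$, its fibre is given by $b(z_l)c(z_l)=-Q(z_l)/z_l$ and is a torus. Hence $X$ is irreducible.

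On $\Sigma$ normalize $c=z^{N-1}b(1/z)$. There are $N$ equations in $2N-\deg F_0$ unknowns, and the same argument applies. The generic fibre is now a torus times a choice of the sign of $b$ at each root of $F_0$. The overall sign does not affect $b\otimes c$. For $F_0=z^2-1$ the relative sign is reversed by $D$. ∎

By a *twist* we mean a conjugate of $D$ or $D'$ in $\Lambda$. A subvariety is *twist-periodic* if it is preserved by some positive power of each twist. This holds whenever it has a finite $\Lambda$-orbit. Our main result says that the examples above are the only ones.

**Theorem 3.2.** *Let $Y\subset X$ be a twist-periodic irreducible subvariety of positive dimension containing a primitive point. After a rescaling of $z$, it is $X$, a component of $\Sigma$, or a Picard torus.*

*Consequently, the Zariski closure of an infinite orbit of primitive points is $X$, $\Sigma$, or a finite union of Picard tori.*

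The second assertion follows from the first and Lemma 3.1, because $\Lambda$ permutes the components of an orbit closure transitively. The first is proved in the next two sections.

**Corollary 3.3.** *For all parameters, $X$ has only finitely many irreducible subvarieties of positive dimension with finite $\Lambda$-orbit.*

*Suppose that the roots of $Q$ are simple, and that their set is preserved by no map $z\mapsto\kappa/z$ and by no non-trivial rotation about $0$. Then every orbit is finite or Zariski dense.*

*Proof.* The polynomial $Q$ leaves finitely many choices for the common factor, the inflation and the rescaling. Under the last assumption there is no common factor, no inflation with $k\ge2$, no self-dual locus and no Picard torus. ∎

## 4 Torus fibrations

We now show that a twist fibres $Y$ by tori, over a base that is a torus coset of the same dimension, up to permutation of the roots of $P$.

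Put $f=b/P$ and $g=c/P$, so that
$$R/P=Q/P^2+zfg.\tag{4.1}$$
The twist $D$ replaces $f$ and $g$ by the sums of the principal parts of $zf$ and $g/z$ at the roots of $P$. Call a root of $P$ *active* if it is a pole of $f$ or $g$. An inactive root is a root of $Q$. A root of $P$ at which $Q\neq0$ is a pole of both $f$ and $g$, of order equal to its multiplicity.

**Lemma 4.1.** *Let $y$ be a point with $bc\ne0$, and let $r$ be the rank of the multiplicative group generated by the ratios of its active roots. For $\ell\ge1$, the Zariski closure of $\{D^{\ell n}y\}_{n\in\mathbb Z}$ has dimension at least $r$. The dimension is at least $r+1$ if $f$ or $g$ has a multiple pole.*

*If this set is bounded, then the poles are simple and all active roots have the same modulus.*

*Proof.* Let $B_l$ and $C_m$ be the leading Laurent coefficients at a pole $z_l$ of $f$ and a pole $z_m$ of $g$. The twist multiplies $B_lC_m$ by $z_l/z_m$, and these ratios generate the group in question. At a multiple pole $z_l$, it adds $\pm1/z_l$ to the ratio of the subleading and leading coefficients. All assertions follow. ∎

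Let $Y$ be as in Theorem 3.2, and let $\mathcal Y$ be the set of its images under the group generated by $D$ and $\rho$. Every member of $\mathcal Y$ is preserved by a power of $D$.

Fix a countable algebraically closed field $\mathbb K\subset\mathbb C$ over which $Q$, $p$ and $Y$ are defined. We call its elements *constants*. A point of a subvariety is *generic* if it lies in no proper subvariety of it defined over $\mathbb K$. Let $Z(Y)$ be the closure of the set of polynomials $P$ occurring on $Y$. For $w\in(\mathbb C^*)^d$ and $\alpha\in\mathbb Z^d$, the symbol $w^\alpha$ denotes the usual monomial.

**Proposition 4.2.** *The dimension $d=\dim Z(Y)$ is the same for all $Y\in\mathcal Y$, and $\dim Y=2d$. At a generic point of $Y$ the poles of $f$ and $g$ are simple, and*
$$P=F\prod_{\alpha\in\mathcal W}P_\alpha,\qquad P_\alpha=\prod_{l=1}^{n_\alpha}(z-\zeta_{\alpha,l}\,w^\alpha).\tag{4.2}$$
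*Here:*

- *$F\in\mathbb K[z]$, and $w_1,\dots,w_d$ are algebraically independent over $\mathbb K$;*
- *the finite set $\mathcal W\subset\mathbb Z^d\setminus\{0\}$ spans $\mathbb Q^d$, and $\sum n_\alpha\alpha=0$;*
- *the $\zeta_{\alpha,l}$ and the active roots of $F$ are constants whose ratios are roots of unity.*

*Write $f=f_0+\sum f_\alpha$ and $g=g_0+\sum g_\alpha$ for the corresponding partial fractions. Each root of $P_\alpha$ is simple and is a pole of both $f_\alpha$ and $g_\alpha$. For every $\theta\in(\mathbb C^*)^d$, the point with the same $P$ and with*
$$f(\theta)=f_0+\sum\theta^\alpha f_\alpha,\qquad g(\theta)=g_0+\sum\theta^{-\alpha}g_\alpha\tag{4.3}$$
*belongs to $Y$.*

*Proof.* Let $y\in Y$ be generic, and take $r$ from Lemma 4.1. The inactive roots and the product of all roots are constants. So every root of $P$ is algebraic over the field generated by $\mathbb K$ and the ratios of active roots. This gives $\dim Z(Y)\le r$.

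Choose $\ell$ with $D^\ell Y=Y$. The closure of $\{D^{\ell n}y\}$ lies in a fibre of $P$, and $R$ is finite on that fibre. Therefore
$$\dim Z(Y)\le r\le\dim Z(\rho Y),$$
and the second inequality is strict if there is a multiple pole. Exchanging $Y$ and $\rho Y$ shows that equality holds throughout. Since $Z(DY)=Z(Y)$, the number $d$ is the same for all members of $\mathcal Y$. The fibre of $P$ through $y$ has dimension at least $d$, and $\pi$ is finite, so $\dim Y=2d$.

Because $r=d$, a basis of the group of ratios modulo torsion is algebraically independent. Take suitable roots $w_i$ of these basis elements. As the product of all roots is constant, each active root can be written as $\zeta w^\alpha$, with constants $\zeta$ whose ratios are roots of unity. Roots with $\alpha\ne0$ are not roots of $Q$. They are therefore poles of both $f$ and $g$, and they are simple. This gives (4.2).

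For sufficiently divisible $\ell$, the map $D^{\ell n}$ acts on $y$ by (4.3) with $\theta=w^{\ell n}$, up to the scaling of $(b,c)$. These values of $\theta$ are Zariski dense in $(\mathbb C^*)^d$. ∎

The map $w\mapsto P$ is proper, since the weights span and satisfy a positive relation. Thus $Z(Y)$ consists exactly of the polynomials (4.2) with $w\in(\mathbb C^*)^d$.

## 5 Degenerations and proof of the classification

Fix a generic point $y\in Y$. We mark the data of $\rho Y$ with primes, and write $R(\theta)\in Z(\rho Y)$ for the polynomial $R$ at the point (4.3). Put $b_\alpha=P_\alpha f_\alpha$ and $c_\alpha=P_\alpha g_\alpha$. Everything proved for $y$ also applies to $D^ny\in D^nY$. That point has the same $P$, with $b_\alpha,c_\alpha$ replaced by $z^nb_\alpha,z^{-n}c_\alpha$ modulo $P_\alpha$.

For a non-zero linear form $\nu$ on $\mathbb Q^d$, let $\mathcal W^+$ and $\mathcal W^-$ be the subsets of $\mathcal W$ on which $\nu$ is maximal and minimal. Define the non-zero polynomial
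$$L=zP\Big(\sum_{\alpha\in\mathcal W^+}\theta^\alpha f_\alpha\Big)\Big(\sum_{\beta\in\mathcal W^-}\theta^{-\beta}g_\beta\Big).$$

**Lemma 5.1.** *Up to a scalar and a power of $z$, we have $L=F'\prod_{\alpha\in J}P'_\alpha$, evaluated at some $w'\in(\mathbb C^*)^d$. Here $J$ is the intersection of $\mathcal W'$ with a proper subspace.*

*Hence the roots of $L$ have transcendence degree at most $d-1$ over $\mathbb K$. If equality holds, then $J$ spans a hyperplane, and $w'^\alpha$ is non-constant for every non-zero $\alpha$ in the lattice generated by $J$.*

*Proof.* Take $\nu$ integral and let $\tau\to\infty$. The maximum of $\nu$ on $\mathcal W$ is positive and its minimum is negative. By (4.1), $R(\theta\tau^\nu)=\tau^m(L+o(1))$ with $m>0$.

Write these polynomials in the form (4.2), with parameters $w'(\tau)$. Along a subsequence, each $w'(\tau)^\alpha$ with $\alpha\in\mathcal W'$ tends to $0$, to $\infty$, or to a non-zero limit. Let $J$ be the set of weights of the third kind. It contains every weight in its span, and $J\ne\mathcal W'$ because $R$ is unbounded. Passing to the limit gives the formula, and the remaining assertions follow from it. ∎

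**Lemma 5.2.** *The polynomial $F$ is the same for all members of $\mathcal Y$. The set $\mathcal W$ has one of two types:*

- *a simplex, consisting of $d+1$ vectors;*
- *a cross $\{\pm\alpha_1,\dots,\pm\alpha_d\}$, with $d\ge2$ and $n_\alpha=n_{-\alpha}$.*

*The type is the same for all members of $\mathcal Y$.*

*Proof.* For general $\nu$ we have $\mathcal W^+=\{\alpha\}$ and $\mathcal W^-=\{\beta\}$, so $L$ is proportional to
$$zF\,b_\alpha c_\beta\prod_{\gamma\ne\alpha,\beta}P_\gamma.\tag{5.1}$$
The relation $\sum n_\gamma\gamma=0$ shows that $\mathcal W\setminus\{\alpha,\beta\}$ has rank at least $d-1$. By Lemma 5.1 its rank is exactly $d-1$, and we are in the case of equality. The non-zero constant roots of $L$ are then those of $F'$, with multiplicities. So $F$ divides $F'$, and by symmetry $F=F'$.

Let $\mathcal L$ be the space of functions $\gamma\mapsto n_\gamma\nu(\gamma)$ on $\mathcal W$, as $\nu$ runs over all linear forms. Write $\alpha\sim\beta$ if the difference of delta functions $\delta_\alpha-\delta_\beta$ lies in $\mathcal L$. This is an equivalence relation. We have just shown that a general form takes its maximum and minimum in the same class.

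By subtracting forms corresponding to such differences, any $\nu$ can be made constant on each class. If the result were non-zero, a small perturbation of it would take its maximum and minimum in different classes. Thus $\mathcal L$ consists of all functions with sum zero on each class. In other words, each class is a simplex in its span, and $\mathbb Q^d$ is the direct sum of these spans.

Suppose that there are several classes, and take non-zero forms $\nu_1,\nu_2$ supported on two of them. The ratios $\max\nu_i/|\min\nu_i|$ must agree. Otherwise a positive combination of $\nu_1$ and $\nu_2$, slightly perturbed, has its extrema in different classes. Replacing $\nu_1$ by $-\nu_1$ shows that the ratio is always $1$. On a simplex with at least three vertices the ratio is not constant. Hence each class is a pair $\pm\alpha$, with $n_\alpha=n_{-\alpha}$.

Finally, if $\mathcal W$ is a cross, then (5.1) has two non-constant roots with constant product. By Lemma 5.1, $\mathcal W'$ contains two opposite vectors. Since $d\ge2$, it is not a simplex. ∎

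**Lemma 5.3.** *For every $\alpha\in\mathcal W$ we have*
$$P_\alpha=z^{n_\alpha}-U_\alpha,\qquad b_\alpha=B_\alpha z^{j_\alpha},\qquad c_\alpha=C_\alpha z^{i_\alpha}.$$
*If $d\ge2$, then $n_\alpha$ and $j_\alpha$ do not depend on $\alpha$.*

*Proof.* Let $d=1$. Then $J$ is empty, so (5.1) shows that $b_\alpha$ and $c_\beta$ are monomials, for both orderings of the two weights. The same holds after any twist $D^n$. In particular $z^{n_\alpha}\bmod P_\alpha$ is a monomial, which gives the form of $P_\alpha$.

Let $d\ge2$. Take distinct, non-opposite weights $\alpha_1,\alpha_2$, and abbreviate the corresponding subscripts to $1,2$. Choose $\nu$ with $\mathcal W^+=\{\alpha_1,\alpha_2\}$. We take $\mathcal W^-$ to be a single third weight for a simplex, and $\{-\alpha_1,-\alpha_2\}$ for a cross.

Let $\mathbb K_1$ be the algebraic closure of the field generated over $\mathbb K$ by the $w^\gamma$ with $\gamma\notin\mathcal W^+\cup\mathcal W^-$. It has transcendence degree $d-2$, and it contains neither $w^{\alpha_1}$ nor $w^{\alpha_2}$.

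Choose $\theta$ so that $s=\theta^{\alpha_2-\alpha_1}$ is transcendental over the field of definition of $y$. The polynomial $L$ is divisible by
$$b_1P_2+s\,b_2P_1$$
and by the $P_\gamma$ with $\gamma\notin\mathcal W^+\cup\mathcal W^-$. By Lemma 5.1, the displayed polynomial, viewed as a point of projective space, has transcendence degree at most $1$ over $\mathbb K_1$. Its closure over $\mathbb K_1$ contains the line spanned by $b_1P_2$ and $b_2P_1$, and so equals that line. This pencil of polynomials is therefore defined over $\mathbb K_1$.

Let $E\in\mathbb K_1[z]$ be the monic greatest common divisor of the pencil, and let $\varphi\in\mathbb K_1(z)$ be the ratio of two generators. Then $f_1/f_2$ is a Möbius transform of $\varphi$. It has poles at all roots of $P_1$ and zeros at all roots of $P_2$. These roots are transcendental over $\mathbb K_1$. Hence $\varphi(\xi z)=\varphi(z)$ whenever $\xi$ is a ratio of two roots of $P_1$, or of two roots of $P_2$.

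Such $\xi$ generate a group of roots of unity, of order $k\ge\max(n_1,n_2)$. Since $\deg\varphi\le n_1+n_2-1<2k$, the function $\varphi$ is a Möbius transform of $z^k$. Let $U_l$ be the $k$th power of any root of $P_l$. We obtain
$$b_1P_2\propto E\,(z^k-U_2),\qquad b_2P_1\propto E\,(z^k-U_1).$$
Every root of $b_1$ thus lies in $\mathbb K_1$ or in $\mathbb K^*w^{\alpha_2}$, and the second case occurs if $k>n_2$.

Repeat the argument with $\alpha_2$ replaced by another weight $\alpha_3$ that gives the same field $\mathbb K_1$. For a simplex, exchange $\alpha_2$ with the third weight; for a cross, take $\alpha_3=-\alpha_2$. Every root of $b_1$ then lies in $\mathbb K_1$ or in $\mathbb K^*w^{\alpha_3}$. Consequently $k=n_2$, and likewise $k=n_1$. So $P_l=z^k-U_l$ and $b_1\propto b_2\propto E$.

This proportionality persists under $D^n$. For $n=k-\deg E$, write $z^nE=z^k+h$, where $h(0)=0$. Then $U_1+h\propto U_2+h$, which forces $h=0$. Thus $E$ is a monomial.

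Non-opposite pairs connect all of $\mathcal W$, so $n_\alpha$ and $j_\alpha$ are independent of $\alpha$. The same argument with $-\nu$ applies to $c_\alpha$. ∎

**Lemma 5.4.** *The polynomial $F$ is squarefree and prime to $Q$. Suppose $F\ne1$. Then $\mathcal W=-\mathcal W$, and all $n_\alpha$ have a common value $k$. At each root $\zeta$ of $F$, the residues $B_\zeta,C_\zeta$ of $f,g$ are non-zero, and for all $\alpha$*
$$B_\zeta\,g_{-\alpha}(\zeta)+C_\zeta\,f_\alpha(\zeta)=0,\qquad \zeta^{2k}=U_\alpha U_{-\alpha}.\tag{5.2}$$

*Proof.* The poles of $f,g$ are simple, and $F$ divides $R$. A multiple or inactive root of $F$ would therefore be a common root of $P,R,b,c$, which primitivity excludes.

The function $R(\theta)/P$ is regular at $\zeta$. By (4.1), the principal part of $f(\theta)g(\theta)$ at $\zeta$ does not depend on $\theta$. This means that
$$B_\zeta\sum\theta^{-\alpha}g_\alpha(\zeta)+C_\zeta\sum\theta^\alpha f_\alpha(\zeta)=0.$$
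By Lemma 5.3, all $f_\alpha(\zeta)$ and $g_\alpha(\zeta)$ are non-zero. It follows that $B_\zeta C_\zeta\ne0$, hence $Q(\zeta)\neq0$. It also follows that $\mathcal W=-\mathcal W$ and that the first equation in (5.2) holds. The $n_\alpha$ agree by Lemma 5.3, or by $\sum n_\alpha\alpha=0$ when $d=1$.

The map $D^k$ multiplies $B_\zeta,C_\zeta,f_\alpha,g_{-\alpha}$ by $\zeta^k,\zeta^{-k},U_\alpha,U_{-\alpha}^{-1}$ respectively. The first equation in (5.2) remains true for $D^ky$, and this gives the second. ∎

*Proof of Theorem 3.2.* We distinguish two cases.

**Unequal degrees.** Suppose that $d=1$, and that for some member of $\mathcal Y$ the two factors $P_\alpha$ have different degrees. Then $F=1$. Indexing the two weights by $1,2$, we have
$$P=(z^{n_1}-U_1)(z^{n_2}-U_2),\qquad U_1U_2=p,\qquad n_1\ne n_2.$$
With $s=\theta^{\alpha_1-\alpha_2}$, equation (4.1) reads
$$R(\theta)=R_0+sB_1C_2z^{e_1}+s^{-1}B_2C_1z^{e_2},$$
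where $e_1=1+j_1+i_2$, $e_2=1+j_2+i_1$, and $R_0$ does not depend on $\theta$.

On the other hand, $R(\theta)=(z^m-U_1')(z^{N-m}-U_2')$ with constant $U_1'U_2'=p'$. So $\{e_1,e_2\}=\{m,N-m\}$, and
$$(1+i_1+j_1)+(1+i_2+j_2)=n_1+n_2.$$
This holds along the whole $D$-orbit, and $D$ adds $(-1,1)$ to $(i_l,j_l)$ modulo $n_l$. Along the orbit, $1+i_l+j_l$ is either identically $n_l$, or takes exactly two values that differ by $n_l$. Since $n_1\ne n_2$, we conclude that $1+i_l+j_l=n_l$ for $l=1,2$.

The exponent $e_1=n_2+j_1-j_2$ is not constant along the orbit, because $j_1$ and $j_2$ have different periods. After twisting we may assume $e_1\ne e_2$. The coefficients of $z^{e_1}$ and $z^{e_2}$ in $R(\theta)$ then have constant product, which forces $R_0=z^N+p'$. Hence
$$Q=(z^N+p')P-B_1C_1z^{n_1}(z^{n_2}-U_2)^2-B_2C_2z^{n_2}(z^{n_1}-U_1)^2.$$
The coefficient of $z^{N+n_2}$ is a constant $q=-U_1-B_1C_1$. The coefficient of $z^{n_1}$ is $(p-p')U_2+qU_2^2$, and it is also a constant. As $U_2$ is transcendental, $q=0$ and $p'=p$. Thus $B_1C_1=-U_1$, and similarly $B_2C_2=-U_2$.

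So $Q=(z^N-p)^2$, and $y$ has the form (3.1). Since $y$ is generic and $\dim Y=2$, this member of $\mathcal Y$ is a Picard torus. Hence so are all the others.

**Equal degrees.** In the remaining case, all $P_\alpha$ have a common degree $k$. By Lemma 5.2 it is the same for all members of $\mathcal Y$. We first show that $k=1$.

At a root $z_*$ of $P_\alpha$, equation (2.1) gives
$$\frac{Q(z_*)}{F(z_*)^2}=-B_\alpha C_\alpha\,z_*^{1+i_\alpha+j_\alpha}\prod_{\gamma\ne\alpha}(U_\alpha-U_\gamma)^2.$$
The same formula holds at $\xi z_*$ whenever $\xi^k=1$. Since $z_*$ is transcendental, the substitution $z\mapsto\xi z$ multiplies $Q/F^2$ by $\xi^{1+i_\alpha+j_\alpha}$. Evaluating at $0$ gives $i_\alpha+j_\alpha=k-1$. As $F$ is prime to $Q$, both $F$ and $Q$ are polynomials in $z^k$. The same is then true of $P$ and of every $R(\theta)$.

The exponent $j_\alpha$ has a common value $j$. For $d\geq2$ this is Lemma 5.3. For $d=1$ it follows because the coefficient of $\theta^{\alpha-\beta}$ in $R(\theta)$ is $B_\alpha C_\beta z^{1+j_\alpha+i_\beta}F$.

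If $F\neq1$, then (4.1) shows that $z(f_0g_{-\alpha}+f_\alpha g_0)$ is a function of $z^k$. Taking residues, we see that $z^{-j}f_0$ has the same value at all roots of $P_{-\alpha}$. Thus $f_0(\xi z)-\xi^jf_0(z)$ vanishes at the roots of all the $P_\alpha$, which are at least $2k$ points. It is a proper fraction with denominator $F$, and $\deg F\le2k$ by (5.2). So it is zero.

In either case $b\in z^j\mathbb C[z^k]$, and then $c\in z^{k-1-j}\mathbb C[z^k]$ by (2.1). The point $y$ is an inflation, and primitivity gives $k=1$.

If $F=1$ and $\mathcal W$ is a simplex, then $N=d+1$. So $\dim Y=2N-2$ and $Y=X$.

Otherwise $\mathcal W=-\mathcal W$. We claim that the constants $U_\alpha U_{-\alpha}$, for both $Y$ and $\rho Y$, all coincide. For $F\ne1$ this is (5.2). For $F=1$, the set $\mathcal W$ is a cross, and we take $\mathcal W^+=\{\alpha_1,\alpha_2\}$ and $s$ as in Lemma 5.3. Besides the roots of the other factors $P_\gamma$, the polynomial $L$ has two non-zero roots:

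- the zero $x_+$ of $f_{\alpha_1}+sf_{\alpha_2}$;
- the zero $x_-$ of $g_{-\alpha_1}+sg_{-\alpha_2}$.

Equality holds in Lemma 5.1, so the non-zero roots of $L$ split into pairs with products $U'_\gamma U'_{-\gamma}$. Only $x_+$ and $x_-$ depend on $s$, so they form one pair. Their product is thus independent of $s$. Setting $s=0$ and $s=\infty$ gives
$$U_{\alpha_2}U_{-\alpha_2}=U_{\alpha_1}U_{-\alpha_1}=U'_\gamma U'_{-\gamma}.$$
Together with the same statement for $\rho Y$, this proves the claim.

Rescale $z$ so that the common value is $1$. Then $F$ divides $z^2-1$, and $P,R$ satisfy the conditions defining $\Sigma$, with $\varepsilon=F(0)$ and $F_0=F$. Put $h^\dagger(z)=z^{-1}h(1/z)$. The functions $f_\alpha^\dagger$ and $g_{-\alpha}$ have the same single pole and vanish at infinity, so $f_\alpha^\dagger=\lambda_\alpha g_{-\alpha}$ for some number $\lambda_\alpha$.

- If $F=1$, the identity $x_+x_-=1$ gives $\lambda_{\alpha_1}=\lambda_{\alpha_2}$.
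- If $F\ne1$, equation (5.2) gives $\lambda_\alpha=-\zeta B_\zeta/C_\zeta$ for every $\alpha$ and $\zeta$. This also yields $f_0^\dagger=\lambda_\alpha g_0$.

In both cases $f^\dagger$ is proportional to $g$, that is, $c\propto z^{N-1}b(1/z)$. Hence $Q$ is reciprocal and $Y\subset\Sigma$. Since $\dim Y=2d=N-\deg F_0$, the variety $Y$ is a component of $\Sigma$. ∎

## 6 Bounded orbits and invariant measures

We turn to the Euclidean topology. As before it is enough to treat primitive points, since the operations of Section 3 transport both orbit closures and ergodic measures. The first lemma is a standard finiteness argument.

**Lemma 6.1.** *A point that is periodic under every twist has a finite orbit.*

*Proof.* We may assume $bc\ne0$. All images of the point under $D$ and $\rho$ are defined over one finitely generated field. By Lemma 4.1, the ratios of their active roots are roots of unity. These have degree at most $N^2$ over that field, so there are finitely many of them. The inactive roots are roots of $Q$, and $P(0)$ takes at most two values. Hence only finitely many $P$ and $R$ occur, and $\pi$ is finite. ∎

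**Lemma 6.2.** *Let $\mathcal C$ be the closure of a bounded infinite orbit of a primitive point $y_0$, and let $\mathbf Y$ be its Zariski closure. Then $\mathcal C$ contains a generic point of a component of $\mathbf Y$.*

*Proof.* Consider real-analytic maps $h$ from connected manifolds to $X$, with image in $\mathcal C$, such that the Zariski closure of the image contains $y_0$. The constant map is one of them. These Zariski closures are irreducible. Choose $h$ whose closure $Y_0$ has maximal dimension, and let $\mathbb K$ be a field of definition of $Y_0$ as in Section 4.

We claim that $Y_0$ is twist-periodic. After conjugation it suffices to consider $D$. Shrink the domain of $h$ so that the roots of $P$ and the principal parts of $f,g$ vary analytically, with constant pole orders. This does not change $Y_0$. By Lemma 4.1 the poles are simple and the active roots have equal moduli.

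For a residual set of parameters $m$, the point $h(m)$ is generic in $Y_0$, and the ratios of active roots satisfy only those multiplicative relations that hold identically. For such $m$, the closure of $\{D^{\ell n}h(m)\}$ is the orbit of one fixed compact torus acting on the residues, for a suitable fixed $\ell$.

The map $(m,\theta)\mapsto\theta\cdot h(m)$ is real-analytic and has image in $\mathcal C$. By maximality its image lies in $Y_0$. So $D^\ell Y_0=Y_0$, as claimed.

By Lemma 6.1, $Y_0$ is not a point. By Theorem 3.2 it has finitely many translates. Their union contains the orbit of $y_0$ and is contained in $\mathbf Y$. So $Y_0$ is a component of $\mathbf Y$, and $h(m)$ is the required point. ∎

Let $\mathbf Y$ be the union of the translates of a variety $Y$ from Theorem 3.2, of dimension $2d$. Let $\mathbf Y^\circ$ be the dense Zariski open set of its smooth points at which:

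- $P$ and $R$ have simple roots and are prime to $Q$;
- the parameters $w,w'$ from (4.2) are local coordinates on the spaces of $P$ and of $R$;
- $\pi$ is a local isomorphism onto the product of these spaces.

Define $\Omega\subset\mathbf Y^\circ$ by $|w_i|=|w_i'|=1$ for all $i$. Equivalently, the roots of $P$ have equal moduli, and so do the roots of $R$. This is a bounded, totally real, semi-algebraic manifold of dimension $2d$, with finitely many components. By Lemma 4.1 it contains every point of $\mathbf Y^\circ$ with bounded orbit.

The compact torus $\mathbb T=\{|\theta_i|=1\}$ acts by (4.3), fixing $P$. Its counterpart $\mathbb T'$ fixes $R$. Their orbits through a point of $\Omega$ are $d$-dimensional and have independent tangent spaces. If the $w_i$ are multiplicatively independent, the closure of the $D$-orbit contains the $\mathbb T$-orbit. The same holds for $w'$, $D'$ and $\mathbb T'$.

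Consider also the 2-form on $X$
$$\omega=\sum_{P(z_l)=0}\mathrm d\log z_l\wedge\mathrm d\log b(z_l).$$
It is clearly $D$-invariant. To check invariance under $\rho$, sum the residues in $z$ of $\mathrm d\log z\wedge\mathrm d\log(PR)\wedge\mathrm d\log b$. The points $0,\infty$ do not contribute, because $PR$ is monic with fixed constant term. Neither do the zeros of $b$, where $PR=Q(z)$. Thus the sum of $\mathrm d\log z\wedge\mathrm d\log b$ over the roots of $PR$ vanishes. At the roots of $R$ we have $bc=-Q/z$, and it follows that $\rho^*\omega=\omega$.

On $Y$, the form $\omega$ equals $\sum n_\alpha\,\mathrm d\log w^\alpha\wedge\mathrm d\log\theta^\alpha$ plus a form in $w$ alone. So $\omega^d$ is a non-zero constant multiple of $\prod\mathrm d\log w_i\wedge\mathrm d\log\theta_i$. It defines a volume $|\omega^d|$ on $\Omega$, which is preserved by $\Lambda$ and by both tori.

**Theorem 6.3.**

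1. *Let $\mathcal C$ be the closure of a bounded infinite orbit of primitive points, and let $\mathbf Y$ be its Zariski closure. Then $\mathcal C$ is the closure of a union of components of $\Omega$. In particular it is semi-algebraic of pure dimension $2d$, and only finitely many such sets occur for given parameters. Every orbit in $\mathcal C$ that is Zariski dense in $\mathbf Y$ is dense in $\mathcal C$.*
2. *The volume $|\omega^d|$ on $\mathcal C$ is finite and ergodic. Every ergodic $\Lambda$-invariant probability measure on the primitive points of $X$ is either one of these volumes, normalized, or the uniform measure on a finite orbit.*

*Proof.* 1. Take a generic point $y\in\mathcal C$ from Lemma 6.2. Then $\mathbb Ty\subset\mathcal C$. Near $y$, the coordinates $w'$ of the points of $\mathbb Ty$ fill an open subset of the real torus. A dense set of these are multiplicatively independent. So $\mathcal C$ contains $\theta'\theta y$ for all $\theta\in\mathbb T$ and $\theta'\in\mathbb T'$ near $1$. These points form a neighbourhood of $y$ in $\Omega$.

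The given orbit meets this neighbourhood, whose translates are therefore dense in $\mathcal C$. Hence generic points are dense in $\mathcal C$. By continuity, $\mathcal C$ contains the orbits of both tori through every point of $\mathcal C\cap\Omega$. It follows that $\mathcal C\cap\Omega$ is open and closed in $\Omega$, and dense in $\mathcal C$.

The closure of any other orbit in $\mathcal C$ with Zariski closure $\mathbf Y$ also contains a component of $\Omega$. It therefore contains a point of the original orbit, and equals $\mathcal C$.

2. Each fibre of $P$ in $\mathcal C\cap\Omega$ is covered by a bounded number of $\mathbb T$-orbits, by semi-algebraicity. The formula for $\omega^d$ then shows that the volume is finite.

Let $\mu$ be a finite invariant measure on $\mathcal C$ for which almost every point is generic. Its conditional measures on the fibres of $P$ are $D$-invariant, hence $\mathbb T$-invariant. Likewise $\mu$ is $\mathbb T'$-invariant. The generators of the two tori span the tangent spaces of $\mathcal C\cap\Omega$ and preserve the volume. So $\mu$ is a locally constant multiple of the volume.

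Apply this to the volume restricted to an invariant measurable set. That set and its complement are then open up to null sets. Since $\mathcal C$ has a dense orbit, one of them is null. This proves ergodicity.

Now let $\mu$ be any ergodic probability measure on the primitive points. If it has an atom, it is carried by a finite orbit. Otherwise choose an irreducible subvariety $Y$ of minimal dimension with $\mu(Y)>0$. Distinct translates of $Y$ have equal masses and meet in null sets. So there are finitely many of them, and Theorem 3.2 applies to $Y$.

By ergodicity and minimality, almost every point is a generic point of one of these translates. Poincaré recurrence for $D$ and $D'$, applied to the products $B_lC_m$ of Lemma 4.1, gives $\mu(\Omega)=1$. The support of $\mu$ is therefore compact, and by ergodicity it is the closure of one orbit. It is one of the sets $\mathcal C$, and the preceding argument identifies $\mu$ with its normalized volume. ∎

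In the main case the set $\mathcal C$ can be written down. For $N=2$ this was done in [8].

**Proposition 6.4.** *Let $N\ge3$, and rescale $z$ so that $|p|=1$. Suppose that $X$ has a bounded Zariski dense orbit. Then all roots of $Q$ lie on the unit circle. The closure $\mathcal C$ of every such orbit is the closure of the set defined by two conditions:*

- *$P$ is prime to $Q$ and has simple roots on the unit circle, with exactly two roots of $Q$, counted with multiplicity, between any two consecutive ones;*
- *$c$ is proportional to $z^{N-1}\overline{b(1/\bar z)}$.*

*Proof.* Let $\Delta_0$ be the set of $P$ with $P(0)=p$ that are prime to $Q$ and have simple roots $z_l$ on the unit circle. Let $\Delta\subset\Delta_0$ consist of those occurring on $\mathcal C$. It is closed in $\Delta_0$.

It is also open. The fibre of $X$ over $P\in\Delta$ is a torus on which $R$ is finite and surjective, so every $\mathbb T$-orbit in it meets $\mathbf Y^\circ$. Over $\Delta$ the set $\mathcal C$ is $\mathbb T$-invariant by continuity, and it is open in $\Omega$. So it projects onto a neighbourhood of $P$.

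Write $f=\sum B_l/(z-z_l)$ and $g=\sum C_l/(z-z_l)$. The products $B_lC_m$ with $l\ne m$ are Fourier coefficients on $\mathbb T$ of the product of the $z^{N-1}$-coefficients of $b$ and $c$. They are therefore bounded on $\mathcal C$. Moreover,
$$B_lC_l=-\frac{Q(z_l)}{z_l\,(\partial_zP)(z_l)^2}.\tag{6.1}$$
If two consecutive roots $z_l,z_m$ were not separated by a root of $Q$, we could move them towards each other inside $\Delta$. Then $(B_lC_m)(B_mC_l)$ would be unbounded. So each of the $N$ arcs between the roots of $P$ contains a root of $Q$.

For $\theta\in\mathbb T$, all roots of $R(\theta)$ lie on one circle $|z|=r$, where $r^N=|Q(0)|$. So $R(\theta)$ is symmetric under reflection in that circle, with a factor independent of $\theta$. Its non-trivial Fourier coefficients are
$$\frac{B_lC_m\,zP}{(z-z_l)(z-z_m)},\qquad l\ne m,$$
and the reflection exchanges $(l,m)$ with $(m,l)$. Since $N\ge3$, comparing roots gives $r=1$.

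Hence $\eta R(\theta)/P$ is real on the unit circle, for a fixed $\eta$ with $|\eta|=1$. Put $\lambda_l=z_l\overline{B_l}/C_l$. Comparing Fourier coefficients gives $\lambda_l/\eta=\overline{\lambda_m/\eta}$ for $l\ne m$. As $N\ge3$, all $\lambda_l$ have a common value $\lambda$, and $\lambda/\eta$ is real. On the unit circle this means $\bar f=-\lambda zg$, which is the second condition. By (6.1), that condition singles out one $\mathbb T$-orbit over $P$.

Now
$$\eta Q/P^2=\eta R/P+(\eta/\lambda)|f|^2$$
is real on the circle and has the same sign near all its poles. Each arc thus contains an even number of roots of $Q$, and so exactly two.

Let $\phi_1\le\dots\le\phi_{2N}<\phi_1+2\pi$ be the arguments of the roots of $Q$. The arguments of the $z_l$ lie either in the intervals $(\phi_{2l-1},\phi_{2l})$, or in the complementary intervals. The corresponding ranges of their sum are disjoint and lie in one interval of length $2\pi$. So $p$ determines both the choice of intervals and the sum. The polynomials satisfying the first condition therefore form a connected set, which must equal $\Delta$. ∎

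**Remark 6.5.** Unitary triples have bounded orbits. By the Mehta–Seshadri correspondence [19], the unitary classes with given parameters form an irreducible moduli space of parabolic bundles. Its irreducible representations, when they exist, form a dense connected real-analytic manifold.

Suppose $N\ge3$ and that one unitary orbit is Zariski dense. Then generic points of $X$ are dense in that manifold. Their orbits are Zariski dense, so they all lie in the set $\mathcal C$ of Proposition 6.4. The orbit is thus dense in the whole unitary character variety. Under the assumption on $Q$ in Corollary 3.3, every unitary orbit is therefore finite or dense.
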